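# Stable phase retrieval from the moduli of operator measurements: existence and sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needell, Plan, Szczepanski and Yılmaz proved that a vector in an infinite-dimensional Hilbert space can be stably recovered, up to phase, from a suitable square-summable sequence of measurements $\langle A_jf,f\rangle$. Their systems lose even uniqueness when the signs of the measurements are discarded. We construct systems with the same ranks and stability constants that remain uniformly stable when only the moduli are known, and we prove that their modulus of stability is optimal up to a constant. The optimal Hölder exponent on the unit ball is $1/2$ for the data $|\langle A_jf,f\rangle|$ and $4/5$ for the data $|\langle A_jf,f\rangle|^{1/2}$. For $0<s\le1$, Lipschitz recovery from $|\langle A_jf,f\rangle|^s$ is possible exactly when $s\le 2/5$. We also answer the three questions posed in their paper.

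## 1. Introduction

Let $H$ be a separable Hilbert space over $\mathbb F\in\{\mathbb R,\mathbb C\}$, with inner product linear in the first variable. Except in Theorem 5, $H$ is infinite-dimensional. Put
$$d(f,h)=\min_{|\theta|=1}\|f-\theta h\|,\qquad d^+(f,h)=\max_{|\theta|=1}\|f-\theta h\|.$$
For a countable system $(A_j)_{j\in J}$ of bounded operators, let
$$\beta(f)=(\langle A_jf,f\rangle)_{j\in J},\qquad \alpha(f)=\beta(f)/\sqrt{|\beta(f)|}.$$
Operations on sequences are coordinatewise, and $0/0=0$.

Let $2\le p<\infty$. The system is *$p$-Bessel with bound $B$* if $\sum_j|\beta_j(f)|^{p/2}\le B\|f\|^p$ for all $f$. It does *$(p,\beta)$-SPR*, respectively *$(p,\alpha)$-SPR* (stable phase retrieval), with constant $C$ if for all $f,h$
$$d(f,h)\,d^+(f,h)\le C\|\beta(f)-\beta(h)\|_{p/2},\quad\text{respectively}\quad d(f,h)\le C\|\alpha(f)-\alpha(h)\|_p .$$
Replacing $\beta,\alpha$ by $|\beta|,|\alpha|$ defines $(p,|\beta|)$-SPR and $(p,|\alpha|)$-SPR.

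### Previous results

Cahill, Casazza and Daubechies [3] proved that no frame for an infinite-dimensional space does stable phase retrieval. They obtained Hölder estimates on sets of vectors with prescribed tail decay, and Freeman and Taylor [6] showed that these can sometimes, but not always, be improved to Lipschitz estimates. For moduli of linear measurements on a whole space, Hölder stability is equivalent to Lipschitz stability [5], so it also fails for frames. Liehr, Omer, Pineau and Taylor [8] recently obtained stability from five unitaries on a non-atomic $L^2$ space. As they note, this is impossible for discrete data.

For operator measurements, Needell, Plan, Szczepanski and Yılmaz [9, Theorems 1.4, 1.5, 1.7 and Proposition 1.6] proved the following.

* Neither $(p,\alpha)$-SPR nor $(p,\beta)$-SPR is possible if $p\ne4$, or if all $A_j$ are semidefinite.
* There are $4$-Bessel systems with bound $1$ that do $(4,\beta)$-SPR with constant $\sqrt2$ and $(4,\alpha)$-SPR with constant $2$. The operators can be taken of rank one, or self-adjoint of rank at most two.

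The positive result needs the sign or phase of the measurements: for the systems of [9], $|\beta(e_1+e_2)|=|\beta(e_1-e_2)|$. Section 4 of [9] asks three questions.

1. Is $(4,|\alpha|)$-SPR or $(4,|\beta|)$-SPR possible in infinite dimensions?
2. Can $(p,|\alpha|)$-SPR hold without $(p,|\beta|)$-SPR?
3. Which finite self-adjoint families that give uniqueness from the moduli also give stability?

To my knowledge, no uniform stability estimate from the moduli was known on the unit ball for any $p$-Bessel system.

### New results

For a $4$-Bessel system and $1\le r<\infty$, the data
$$M_r(f)=|\beta(f)|^{2/r}$$
lie in $\ell_r(J)$. Thus $M_2=|\beta|$ and $M_4=|\alpha|$. Define the modulus of stability
$$\omega_r(t)=\inf\{\|M_r(f)-M_r(h)\|_r:\ \|f\|=\|h\|=1,\ d(f,h)\ge t\},\qquad 0<t\le1 .$$
For $\kappa\in\{1,2\}$ put
$$\psi_{r,\kappa}(t)=\begin{cases}t^r,&r<2+\kappa,\\ t^{2+\kappa}\log(e/t),&r=2+\kappa,\\ t^{2+\kappa},&r>2+\kappa.\end{cases}$$

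**Theorem 1 (existence).** There is a system of self-adjoint operators of rank at most two with the following properties.

**(a)** $\|\beta(f)-\beta(h)\|_2=\|ff^*-hh^*\|_{\rm HS}$ for all $f,h$. In particular, the system is $4$-Bessel with bound $1$, does $(4,\beta)$-SPR with constant $\sqrt2$, and does $(4,\alpha)$-SPR with constant $2$.

**(b)** For every $1\le r<\infty$ there is $c_r>0$ such that
$$\omega_r(t)^r\ge c_r\,t^2\psi_{r,1}(t),\qquad 0<t\le1.$$

There is also a system of rank-one operators that satisfies (a), and satisfies (b) with $\psi_{r,\kappa}$ in place of $\psi_{r,1}$, where $\kappa=\dim_{\mathbb R}\mathbb F$.

**Theorem 2 (optimality).** Every $4$-Bessel system with bound $B$ satisfies
$$\omega_r(t)^r\le C_rB\,t^2\psi_{r,1}(t),\qquad 1\le r<\infty,\quad 0<t\le 1.$$
If $\mathbb F=\mathbb C$ and all operators have rank at most one, the same holds with $\psi_{r,2}$.

Thus Theorem 1 strengthens the existence theorem of [9], and is sharp at every scale and for every $r$, including the logarithm.

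**Corollary 3 (all Hölder exponents).** Let $2\le p<\infty$, $0<s\le1$ and $\sigma>0$. There exist a $p$-Bessel system and a constant $C$ such that
$$d(f,h)\le C\,\big\||\beta(f)|^s-|\beta(h)|^s\big\|_{p/(2s)}^{\sigma}\qquad(\|f\|,\|h\|\le1)\tag{1.1}$$
if and only if $p=4$ and
$$\sigma\le\sigma(s):=\begin{cases}1,&0<s\le 2/5,\\ 2/(5s),&2/5\le s\le 2/3,\\ 1/(1+s),&2/3\le s\le1.\end{cases}$$
One system attains $\sigma(s)$ for all $s$.

The necessity of $p=4$ is the argument of [9]; the rest is new. Since $\sigma(1)=1/2$ and $\sigma(1/2)=4/5$, the answer to Question 1 is no.

The case $r=1$ has a consequence for quantum measurements. A *discrete measurement on two copies* is a countable family of positive operators $E_j$ on $H\otimes H$ with $\sum_jE_j=I$. Its outcome distribution in the state $f$ is $\pi_f(j)=\langle E_j(f\otimes f),f\otimes f\rangle$.

**Corollary 4.** Let $\mathbb F=\mathbb C$. There are a discrete measurement on two copies and $c>0$ such that $\|\pi_f-\pi_h\|_1\ge c\,d(f,h)^3$ for all unit vectors $f,h$. No discrete measurement on two copies satisfies such a bound with an exponent smaller than $3$.

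The last theorem answers Questions 2 and 3. Put
$$T_j(u,v)=\tfrac12\big(\langle A_ju,v\rangle+\langle A_jv,u\rangle\big).\tag{1.2}$$

**Theorem 5.** For a $p$-Bessel system on a separable Hilbert space of any dimension, the following are equivalent.

1. The system does $(p,|\alpha|)$-SPR.
2. The system does $(p,|\beta|)$-SPR.
3. $H$ is finite-dimensional, $|\beta(f)|$ determines $f$ up to phase, and there are no nonzero $u,v$ with $\langle u,v\rangle\in\mathbb R$ and
$$\operatorname{Re}\big(\overline{\beta_j(u)}\,T_j(u,v)\big)=0\quad\text{for all }j.\tag{1.3}$$

For self-adjoint operators, the last condition says that for each $u\neq0$, the vectors $A_ju$ with $\langle A_ju,u\rangle\ne0$ span $\{v:\langle u,v\rangle\in\mathbb R\}$ over $\mathbb R$.

**Sources of ideas.** Testing on pairs $u\pm v$ and gliding hump arguments appear in [3, 9]. Small-ball estimates are a standard tool in stable phase retrieval; see [4]. Geometrically weighted frames on nested subspaces appear in [6]. The limiting measure in Section 4 is in the spirit of Aldous [2].

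## 2. Two Gaussian estimates

Fix $r\in[1,\infty)$. In Sections 2–4, the constants $c,C>0$ and those implicit in $\asymp$ depend only on $r$.

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$, $\kappa=\dim_{\mathbb R}\mathbb K$ and $\psi=\psi_{r,\kappa}$. On $(0,1]$ the function $\psi$ is increasing, and
$$t^4\le\psi(t)\le1,\qquad \psi(\lambda t)\ge\lambda^4\psi(t)\quad(0<\lambda\le1).$$
The letters $G,G',G_i,G_i'$ denote independent standard $\mathbb K$-valued Gaussian variables, with $\mathbb E|G|^2=1$.

For $a,b\in\mathbb C$ put
$$\Phi(a,b)=\big||a|^{2/r}-|b|^{2/r}\big|^r .$$
Then $\Phi(\lambda a,\lambda b)=|\lambda|^2\Phi(a,b)$. Since $1-x^{2/r}\asymp1-x$ on $[0,1]$,
$$\Phi(a,b)\asymp\big||a|-|b|\big|^r\max(|a|,|b|)^{2-r}.\tag{2.1}$$
On any space $L_2(\nu)$, the formula
$$\rho(F,F')=\Big(\int\Phi(F,F')\,d\nu\Big)^{1/r}=\big\||F|^{2/r}-|F'|^{2/r}\big\|_r$$
defines a pseudometric. By (2.1), $\Phi(a,b)\le C|a-b|(|a|+|b|)$. Hence
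$$\rho(F,F')^r\le C\|F-F'\|_2\,(\|F\|_2+\|F'\|_2).\tag{2.2}$$

**Lemma 6.** Let $a,\lambda\in\mathbb K$ and $0<\theta\le1$, with $|a|^2+\theta^2=1$. Then
$$\mathbb E\,\Phi(aG+\theta G',\lambda G)\ge c\,\psi(\theta).$$

*Proof.* Condition on $G$ and put $w=|aG|$. The modulus of the first argument has the law of $|w+\theta G'|$, and the second argument is constant.

The events $|G'-1|\le\frac14$ and $|G'-2|\le\frac14$ have fixed positive probabilities. On the first, $|w+\theta G'|\le w+\frac54\theta$. On the second, $|w+\theta G'|\ge w+\frac74\theta$. The $(2/r)$-th powers of these two bounds differ by at least $c\theta(w+\theta)^{2/r-1}$. So throughout one of the two events, $|w+\theta G'|^{2/r}$ differs from $|\lambda G|^{2/r}$ by at least half this amount. Therefore
$$\mathbb E\,\Phi(aG+\theta G',\lambda G)\ge c\,\theta^r\,\mathbb E(|aG|+\theta)^{2-r}.$$

If $r\le2$, restrict to the event $|G|\ge1$, where $|aG|+\theta\ge1$. This gives the bound $c\theta^r$. If $r>2$, the right side is at least
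$$c\,\theta^r\int_0^1(x+\theta)^{2-r}x^{\kappa-1}\,dx\asymp\psi(\theta).\qquad\square$$

For $a,b\ge0$ define
$$\eta(a,b)=\min\{a,b,|a-b|\}.$$

**Lemma 7.** Let $X=\sum_i\xi_iG_i$ and $Y=\sum_i\zeta_iG_i'$ be finite sums with complex coefficients. Suppose $\mathbb E|X|^2=a$ and $\mathbb E|Y|^2\le b$. Then for $0<\tau\le1$,
$$\mathbb E\,\Phi(X+\tau Y,X-\tau Y)\le C\big(\psi(\tau)(a+b)+\eta(a,b)\big).$$

*Proof.* We may assume $a>0$. By (2.1),
$$\Phi(x+y,x-y)\le C\min(|x|,|y|)^r\max(|x|,|y|)^{2-r}.\tag{2.3}$$
If $r\le2$, this is at most $C|y|^r|x|^{2-r}$, because $r\ge2-r$. Hölder's inequality then bounds the expectation by $C\tau^r(a+b)$.

Let $r>2$. If $b>2a$, bound (2.3) by $C|x|^2$. This gives $Ca=C\eta(a,b)$.

If $b\le2a$, normalize so that $a=1$. Then (2.3) gives
$$\Phi(X+\tau Y,X-\tau Y)\le C\min\{\tau^r|Y|^r|X|^{2-r},\ \tau^2|Y|^2\}\le C(|Y|^r+|Y|^2)\,\tau^r\max(|X|,\tau)^{2-r}.$$
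The variable $Y$ is independent of $X$, and $\mathbb E(|Y|^r+|Y|^2)\le C$.

Moreover $\mathbb P(|X|\le x)\le Cx^\kappa$. Indeed, if $\mathbb K=\mathbb R$, one of $\operatorname{Re}X$ and $\operatorname{Im}X$ is a real Gaussian of variance at least $1/2$. If $\mathbb K=\mathbb C$, then $X$ is a standard complex Gaussian. Consequently
$$\tau^r\,\mathbb E\max(|X|,\tau)^{2-r}\le\tau^r\Big(1+(r-2)\int_\tau^1x^{1-r}\,\mathbb P(|X|\le x)\,dx\Big)\le C\psi(\tau).\qquad\square$$

## 3. Proof of Theorem 1

A fixed frame must give small weight to its measurements at high resolution. With quadratic measurements, we can let the coordinates of the signal supply the weights. We first discretize Lemma 6.

**Lemma 8.** Let $E$ be a finite-dimensional Hilbert space over $\mathbb K$ with inner product $[\cdot,\cdot]$, and let $0<\varepsilon\le1$. There is a finite Parseval frame $\mathcal F$ for $E$, independent of $r$, with the following property. If $x,y\in E$ and $0<\theta\le1$ satisfy
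$$\operatorname{dist}(x,\mathbb Ky)\ge\theta\|x\|,\qquad \varepsilon\le c_0\theta^4,$$
then
$$\sum_{\xi\in\mathcal F}\Phi([x,\xi],[y,\xi])\ge c\,\|x\|^2\psi(\theta).$$
Here $c_0,c>0$ depend only on $r$.

*Proof.* Choose a finitely valued $\mathbb K$-valued variable $\tilde G$ with
$$\mathbb E\tilde G=0,\qquad \mathbb E|\tilde G|^2=1,\qquad \|G-\tilde G\|_2\le\varepsilon.$$
Use independent copies of the pair $(G,\tilde G)$ as the coordinates, in an orthonormal basis, of random vectors $g,\tilde g\in E$. For all $x\in E$,
$$\|[x,\tilde g]\|_2=\|x\|,\qquad \|[x,g-\tilde g]\|_2\le\varepsilon\|x\|.$$
Let $\mathcal F$ be the family of vectors $\mathbb P(\tilde g=z)^{1/2}z$, indexed by the nonzero values $z$ of $\tilde g$. This is a Parseval frame. The sum in the lemma equals $\rho([x,\tilde g],[y,\tilde g])^r$.

We may assume $\|x\|=1$. If $\|y\|>2$, the triangle inequality in $L_r$ gives $\rho([x,\tilde g],[y,\tilde g])\ge2^{2/r}-1$, which suffices.

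Suppose $\|y\|\le2$. The pair $([x,g],[y,g])$ has the form in Lemma 6, with $\operatorname{dist}(x,\mathbb Ky)$ in place of $\theta$. By that lemma and (2.2),
$$\rho([x,\tilde g],[y,\tilde g])\ge c\,\psi(\theta)^{1/r}-C\varepsilon^{1/r}.$$
Since $\varepsilon\le c_0\theta^4\le c_0\psi(\theta)$, a small enough $c_0$ completes the proof. $\square$

### The system

Take $\mathbb K=\mathbb R$ for the self-adjoint system and $\mathbb K=\mathbb F$ for the rank-one system. Regard $H$ as a Hilbert space over $\mathbb K$, with inner product $[x,y]=\operatorname{Re}\langle x,y\rangle$ if $\mathbb K=\mathbb R$ and $[x,y]=\langle x,y\rangle$ if $\mathbb K=\mathbb C$.

Let $(e_i)$ be an orthonormal basis of $H$ over $\mathbb F$, and write $f_i=\langle f,e_i\rangle$. Let $P_k$ be the orthogonal projection onto $H_k=\operatorname{span}_{\mathbb F}(e_1,\dots,e_k)$, with $P_0=0$.

Let $\mathcal F_k$ consist of the frame of Lemma 8 for $H_k$ with $\varepsilon=2^{-4k}$, together with an orthonormal basis of $H_k^\perp$ over $\mathbb K$. This is a Parseval frame for $H$ over $\mathbb K$. Define
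$$\beta_{i,k,\xi}(f)=2^{(i-k-1)/2}\,[\,\overline{f_i}\,f,\ \xi\,],\qquad 1\le i\le k<\infty,\quad \xi\in\mathcal F_k.\tag{3.1}$$
The rank-one operator $Rf=\langle f,\xi\rangle e_i$ satisfies $\langle Rf,f\rangle=\langle\overline{f_i}f,\xi\rangle$. The self-adjoint operator $(R+R^*)/2$ gives the real part. So (3.1) comes from operators of the required kind.

### Proof of (a)

We have $\sum_{k\ge i}2^{i-k-1}=1$ and $\overline{f_i}f=(ff^*)e_i$. Hence
$$\|\beta(f)-\beta(h)\|_2^2=\sum_i\|(ff^*-hh^*)e_i\|^2=\|ff^*-hh^*\|_{\rm HS}^2 .$$
Taking $h=0$ gives the Bessel bound $1$. As in [9], the constants $\sqrt2$ and $2$ follow from
$$2\|ff^*-hh^*\|_{\rm HS}^2-d(f,h)^2d^+(f,h)^2=(\|f\|^2-\|h\|^2)^2\ge0$$
and from the following consequence of Hölder's inequality:
$$\|\beta(f)-\beta(h)\|_2\le(\|f\|+\|h\|)\|\alpha(f)-\alpha(h)\|_4\le\sqrt2\,d^+(f,h)\|\alpha(f)-\alpha(h)\|_4 .$$

### Proof of (b)

For nonzero $x,y$ put $\operatorname{gap}(x,y)=\operatorname{dist}(x,\mathbb Fy)/\|x\|$. This equals the operator norm distance between the orthogonal projections onto $\mathbb Fx$ and $\mathbb Fy$. It is therefore symmetric and satisfies the triangle inequality.

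Let $f,h$ be unit vectors with $d(f,h)\ge t$, and put
$$\delta=\operatorname{gap}(f,h)=\sqrt{1-|\langle f,h\rangle|^2}\ge t/\sqrt2 .$$
Let $K\ge1$ be the least integer for which both $\|f-P_Kf\|\le\delta/4$ and $\|h-P_Kh\|\le\delta/4$. By minimality, after possibly interchanging $f$ and $h$,
$$\sum_{i\ge K}|f_i|^2>\delta^2/16.\tag{3.2}$$

Let $k\ge K$. Then $\operatorname{gap}(f,P_kf)=\|f-P_kf\|\le\delta/4$, and likewise for $h$. So $\operatorname{gap}(P_kf,P_kh)\ge\delta/2$. For every $i$, the vectors $x=\overline{f_i}P_kf$ and $y=\overline{h_i}P_kh$ therefore satisfy
$$\operatorname{dist}(x,\mathbb Ky)\ge\frac\delta2\|x\|,\qquad \|x\|^2\ge\frac{15}{16}|f_i|^2 .$$

Let $K_0$ be the least positive integer with $2^{-4K_0}\le c_0(\delta/2)^4$. Then $2^{-K_0}\ge c\delta$. Put $L=\max(K,K_0)$. Apply Lemma 8 for every $k\ge L$ and $i\le k$, and discard the remaining measurements. We obtain
$$\|M_r(f)-M_r(h)\|_r^r\ge c\,\psi(\delta/2)\sum_{k\ge L}\sum_{i\le k}2^{i-k-1}|f_i|^2=c\,\psi(\delta/2)\sum_i2^{-\max(L-i,0)}|f_i|^2 .$$
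If $L=K$, the last sum is at least $\delta^2/16$ by (3.2). If $L=K_0$, it is at least $2^{-K_0}\ge c\delta\ge c\delta^2$. In both cases the right side is at least $c\,t^2\psi(t)$. $\square$

## 4. Proof of Theorem 2

We use the following theorem of Komlós [7].

> If $(z_n)$ is bounded in $L_1(\mu)$, where $\mu$ is a finite measure, then there are a subsequence and a function $S\in L_1(\mu)$ such that the Cesàro means of every further subsequence converge to $S$ almost everywhere.

**Proposition 9.** Let $E$ be an infinite-dimensional Hilbert space over $\mathbb K$. Let $T:E\times E\to\ell_2(J;\mathbb C)$ be symmetric and $\mathbb K$-bilinear, with $\|T(x,y)\|_2\le\|x\|\|y\|$. Put $Q(x)=T(x,x)$. For every $0<t\le1/2$ there are unit vectors $f,h\in E$ with
$$d(f,h)\ge t,\qquad \sum_j\Phi(Q_j(f),Q_j(h))\le C\,t^2\psi(t).$$

We will test on $u\pm\tau v$, where $u$ and $v$ are Gaussian vectors supported on two successive sparse sets of basis vectors. Komlós's theorem lets us choose the sets so that the error term $\eta$ of Lemma 7 is negligible.

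*Proof.* Put $\tau=2t$ and $\varepsilon=\tau^2\psi(\tau)\le1$. Let $(e_n)$ be an orthonormal sequence and put $x_{in}=T(e_i,e_n)$. Then $\|x_{in}\|_2\le1$. For fixed $i$, we have $x_{in}\to0$ weakly, hence coordinatewise, as $n\to\infty$.

**Step 1: a limiting measure.** Put $w_n(j)=\sum_i2^{-i}|x_{in}(j)|^2$. On the compact metrizable space $\Omega=\prod_{i\geq 1}[0,2^i]$, with coordinate functions $z_i$, define
$$\mu_n=\sum_{j:\,w_n(j)>0}w_n(j)\,\delta_{\left(|x_{in}(j)|^2/w_n(j)\right)_{i\ge1}} .$$
These measures have mass at most $1$. Choose an infinite set $I\subset\mathbb N$ along which $\mu_n$ converges weak-$*$ to a measure $\mu$, and $x_{nn}$ converges weakly to a vector $y$.

Let $F:[0,\infty)^m\to\mathbb R$ be continuous and positively homogeneous of degree one. As $n\to\infty$ in $I$,
$$\sum_jF\big(|x_{1n}(j)|^2,\dots,|x_{mn}(j)|^2\big)=\int F(z_1,\dots,z_m)\,d\mu_n\longrightarrow\int F(z_1,\dots,z_m)\,d\mu.\tag{4.1}$$
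In particular $\int z_i\,d\mu\le1$ for all $i$.

Apply Komlós's theorem to $(z_i)_{i\in I}$. After shrinking $I$, there is $0\le S\in L_1(\mu)$ such that the Cesàro means of every subsequence of $(z_i)_{i\in I}$ converge to $S$ almost everywhere.

For a nonempty finite set $U$ write $z_U=|U|^{-1}\sum_{i\in U}z_i$. Since $\eta(z_U,S)\le S$, dominated convergence provides an initial segment $U$ of $I$ with
$$|U|\ge100,\qquad \int\eta(z_U,S)\,d\mu<\varepsilon.\tag{4.2}$$
Fix this $U$ and put
$$u=|U|^{-1/2}\sum_{i\in U}G_ie_i,\qquad \lambda=\mathbb E\,G^2\in\{0,1\},\qquad W=Q(u)+\tau^2\lambda y .$$
For a random sequence $Z$ write $\|Z\|_*=(\mathbb E\|Z\|_2^2)^{1/2}$. Choose a finite set $J_0\subset J$ with $\|1_{J\setminus J_0}W\|_*\le\varepsilon$.

**Step 2: a sparse subsequence.** We choose $\max U<n_1<n_2<\cdots$ in $I$, and finite sets $J_1,J_2,\ldots\subset J$ such that $J_0,J_1,J_2,\dots$ are pairwise disjoint. Write $V_l=\{n_1,\dots,n_l\}$ and $V_0=\emptyset$. For $l\ge2$ write
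$$a_l(j)=\frac1{|U|}\sum_{i\in U}|x_{in_l}(j)|^2,\qquad b_l(j)=\frac1{l-1}\sum_{i\in V_{l-1}}|x_{in_l}(j)|^2 .$$
We require
$$\sum_{i\in U\cup V_{l-1}}\|1_{J\setminus J_l}\,x_{in_l}\|_2\le2^{-l}\varepsilon,\tag{4.3}$$
$$\sum_j\eta(a_l(j),b_l(j))\le\int\eta(z_U,z_{V_{l-1}})\,d\mu+\varepsilon\qquad(l\ge2),\tag{4.4}$$
$$\sum_{m<l}\big|\langle x_{n_ln_l}-y,\ x_{n_mn_m}-y\rangle\big|\le1.\tag{4.5}$$

Given the earlier choices, (4.4) holds for all large $n_l\in I$ by (4.1), and (4.5) holds for all large $n_l\in I$ by weak convergence. For large $n_l$, the finitely many vectors in (4.3) are arbitrarily small on $J_0\cup\dots\cup J_{l-1}$. A large enough finite subset $J_l$ of the complement then gives (4.3). So the recursion can be carried out.

By Step 1, $z_{V_l}\to S$ almost everywhere. Since $\eta(z_U,z_{V_l})\le z_U$, dominated convergence and (4.2) give
$$\lim_{l\to\infty}\int\eta(z_U,z_{V_l})\,d\mu<\varepsilon.$$
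By (4.4), we can fix $N\ge100$ so large that
$$\frac4{\sqrt N}\le\varepsilon,\qquad \frac1N\sum_{l=2}^N\sum_j\eta(a_l(j),b_l(j))\le2\varepsilon.\tag{4.6}$$

**Step 3: decomposition into disjoint blocks.** Put
$$v_l=N^{-1/2}\sum_{m\le l}G_m'e_{n_m},\qquad v=v_N,\qquad X_l=T(u,e_{n_l}),\qquad Y_l=T(v_{l-1},e_{n_l}).$$
Expanding the quadratic map gives
$$Q(u\pm\tau v)=Q(u)+\frac{\tau^2}N\sum_{l=1}^N(G_l')^2x_{n_ln_l}+\frac{2\tau}{\sqrt N}\sum_{l=1}^NG_l'\,(\pm X_l+\tau Y_l).$$
We compare this with
$$Z_\pm=1_{J_0}W+\frac{2\tau}{\sqrt N}\sum_{l=1}^NG_l'\,1_{J_l}(\pm X_l+\tau Y_l).$$

By (4.5), $\|\sum_{l\le N}(x_{n_ln_l}-y)\|_2^2\le6N$. Also $\mathbb E|G^2-\lambda|^2=2$. Hence
$$\Big\|\frac1N\sum_{l\le N}(G_l')^2x_{n_ln_l}-\lambda y\Big\|_*\le\frac{\sqrt2+\sqrt6}{\sqrt N}\le\varepsilon .$$
The vector $G_l'(\pm X_l+\tau Y_l)$ is a linear combination of the $x_{in_l}$, $i\in U\cup V_{l-1}$, whose random coefficients have $L_2$ norm at most $1$. By (4.3), inserting the indicators $1_{J_l}$ therefore costs at most $2\varepsilon$ in total. Together with the choice of $J_0$, this gives
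$$\|Q(u\pm\tau v)-Z_\pm\|_*\le4\varepsilon.\tag{4.7}$$

**Step 4: the estimate.** The sequences $Z_+$ and $Z_-$ agree on $J_0$. They have equal moduli on $J_1$, since $Y_1=0$. For $l\ge2$, the variable $G_l'$ is independent of $(X_l,Y_l)$, and
$$\mathbb E|X_l(j)|^2=a_l(j),\qquad \mathbb E|Y_l(j)|^2\le b_l(j),\qquad \sum_j(a_l(j)+b_l(j))\le2.$$
Disjointness of the blocks, Lemma 7 and (4.6) give
$$\mathbb E\sum_j\Phi(Z_+(j),Z_-(j))\le\frac{4\tau^2}N\sum_{l=2}^N\sum_j\mathbb E\,\Phi\big(X_l(j)+\tau Y_l(j),X_l(j)-\tau Y_l(j)\big)\le C\tau^2(\psi(\tau)+\varepsilon)\le C\varepsilon .$$

Since $\mathbb E|G|^4\le3$, we have $\|Q(u\pm\tau v)\|_*\le2\sqrt3$. Apply (2.2), (4.7) and the triangle inequality for $\rho$ on the product of the probability space with $J$. The result is
$$\mathbb E\sum_j\Phi\big(Q_j(u+\tau v),Q_j(u-\tau v)\big)\le C_1\varepsilon,\tag{4.8}$$
where $C_1$ depends only on $r$.

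By Chebyshev's inequality, each of $\|u\|^2$ and $\|v\|^2$ lies outside $[\frac12,\frac32]$ with probability at most $0.08$. By Markov's inequality, there is an outcome for which both lie in this interval and the sum in (4.8) is at most $2C_1\varepsilon$. Fix such an outcome.

Since $u\perp v$, the vectors $u\pm\tau v$ have a common norm $R$, with $\frac12\le R^2\le3$, and
$$d(u+\tau v,u-\tau v)=2\min(\|u\|,\tau\|v\|)\ge\sqrt2\,\tau .$$
The unit vectors $f=(u+\tau v)/R$ and $h=(u-\tau v)/R$ satisfy $d(f,h)\ge t$ and
$$\sum_j\Phi(Q_j(f),Q_j(h))\le8C_1\varepsilon\le Ct^2\psi(t).\qquad\square$$

*Proof of Theorem 2.* Rescale the operators so that $B=1$. Since $\omega_r\le2$, we may assume $t\le1/2$. If a quadratic map satisfies $\|Q(x)\|_2\le\|x\|^2$, its polarization
$$T(x,y)=\tfrac14\big(Q(x+y)-Q(x-y)\big)$$
has norm at most $1$, by the parallelogram law.

For a general system, apply Proposition 9 with $\mathbb K=\mathbb R$, $Q=\beta$, and $E$ the closed real span of an orthonormal sequence. The distance $d$ is the same whether computed in $E$ or in $H$, because $d(f,h)^2=\|f\|^2+\|h\|^2-2|\langle f,h\rangle|$.

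Now let $\mathbb F=\mathbb C$ and $A_jf=\langle f,a_j\rangle b_j$. Then $|\beta_j(f)|=|Q_j(f)|$ for the complex quadratic form $Q_j(f)=\langle f,a_j\rangle\langle f,b_j\rangle$. Apply Proposition 9 with $\mathbb K=\mathbb C$ and $E=H$. $\square$

## 5. Proofs of the corollaries

*Proof of Corollary 3.* First let $p\neq4$; here we follow [9]. Fix a unit vector $u$ and let $T=(T_j)$ be as in (1.2). By polarization, $v\mapsto T(u,v)$ is a bounded real-linear map from $u^\perp$ to $\ell_{p/2}$. It is not bounded below, since $\ell_q$ contains no isomorphic copy of $\ell_2$ when $1\le q<\infty$ and $q\ne2$ [1, Corollary 2.1.6].

Choose unit vectors $v_n\perp u$ with $T(u,v_n)\to0$. Put $f_n=(u+v_n)/\sqrt2$ and $h_n=(u-v_n)/\sqrt2$. Then $d(f_n,h_n)=\sqrt2$, whereas
$$\big\||\beta(f_n)|^s-|\beta(h_n)|^s\big\|_{p/(2s)}\le\|2T(u,v_n)\|_{p/2}^s\to0 .$$
So (1.1) fails.

Now let $p=4$, and put
$$r=2/s\ge2,\qquad m=\max\{r,\ 2+\min(r,3)\}.$$
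Then $m\ge4$ and $\sigma(s)=r/m$.

Suppose (1.1) holds. Theorem 2, with $t\to0$, gives $\sigma\le r/(2+\min(r,3))$. The pairs $(f,(1-t)f)$ give $\sigma\le1$. Hence $\sigma\le\sigma(s)$.

Conversely, take the self-adjoint system of Theorem 1. It satisfies $\|M_r(f)\|_r=\|f\|^{4/r}$. Suppose first that $\|f\|=1$ and $h=\lambda h'$, where $\|h'\|=1$ and $0\le\lambda\le1$. Put $\Delta=\|M_r(f)-M_r(h)\|_r\le2$. Then
$$\|M_r(h)-M_r(h')\|_r=1-\lambda^{4/r}\le\Delta .$$
Thus $1-\lambda\le C\Delta$ and $\|M_r(f)-M_r(h')\|_r\le2\Delta$. Since $t^2\psi_{r,1}(t)\ge t^m$, Theorem 1(b) gives $d(f,h')\le C\Delta^{r/m}$. Using $d(f,h)\le d(f,h')+1-\lambda$ and $r\le m$, we obtain
$$d(f,h)^m\le C\|M_r(f)-M_r(h)\|_r^r .$$

Multiplying both vectors by $R\in[0,1]$ multiplies the left side by $R^m$ and the right side by $R^4\ge R^m$. So the inequality holds on the whole unit ball. This is (1.1) with $\sigma=\sigma(s)$. Smaller exponents follow because the data are bounded on the ball. $\square$

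*Proof of Corollary 4.* Use the frames $\mathcal F_k$ of Section 3 with $\mathbb K=\mathbb C$. The vectors $2^{(i-k-1)/2}e_i\otimes\xi$, for $i\le k$ and $\xi\in\mathcal F_k$, form a Parseval frame for $H\otimes H$. The associated rank-one measurement has $\pi_f=|\beta(f)|^2=M_1(f)$, with $\beta$ as in (3.1). Theorem 1 gives the lower bound.

Conversely, let $(E_j)$ be any discrete measurement on two copies, and let $(\zeta_m)$ be an orthonormal basis of $H\otimes H$. Put $Q_{jm}(f)=\langle f\otimes f,E_j^{1/2}\zeta_m\rangle$. Then $\pi_f(j)=\sum_m|Q_{jm}(f)|^2$ and $\|Q(f)\|_2=\|f\|^2$. For every $t\le1/2$, Proposition 9 with $r=1$ gives unit vectors with $d(f,h)\ge t$ and
$$\|\pi_f-\pi_h\|_1\le\sum_{j,m}\big||Q_{jm}(f)|^2-|Q_{jm}(h)|^2\big|\le Ct^3.\qquad\square$$

## 6. Proof of Theorem 5

**(2) ⇒ (1).** This is [9, Proposition 4.3]. It follows from Hölder's inequality:
$$\big\||\beta(f)|-|\beta(h)|\big\|_{p/2}\le\sqrt2\,B^{1/p}\,d^+(f,h)\,\big\||\alpha(f)|-|\alpha(h)|\big\|_p .$$

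**(1) ⇒ (3).** Uniqueness is immediate. Corollary 3 with $s=1/2$ shows that $H$ is finite-dimensional.

Suppose nonzero $u,v$ satisfy $\langle u,v\rangle\in\mathbb R$ and (1.3). For small $t>0$ we have $d(u+tv,u-tv)=2t\|v\|$. Put
$$D_j(t)=\big||\alpha_j(u+tv)|-|\alpha_j(u-tv)|\big| .$$
By (1), the quantity $\sum_j(D_j(t)/t)^p$ is bounded away from zero for small $t$. We obtain a contradiction by showing that it is integrable against $dt/t$.

Fix $j$. Multiplying $A_j$ by a unimodular scalar changes neither $D_j$ nor (1.3), so we may assume $b=T_j(u,v)\ge0$. We have
$$\beta_j(u\pm tv)=\beta_j(u)\pm2tb+t^2\beta_j(v).$$
If $b=0$, then $D_j=0$. Otherwise (1.3) gives $\operatorname{Re}\beta_j(u)=0$. The two numbers $\beta_j(u\pm tv)$ then have the same imaginary part, and real parts $t^2\gamma\pm2tb$, where $\gamma=\operatorname{Re}\beta_j(v)$.

If $\gamma=0$, again $D_j=0$. If $\gamma\ne0$, concavity of $x\mapsto x^{1/4}$ shows that deleting the common imaginary part can only increase $D_j$. Hence
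$$D_j(t)\le t|\gamma|^{1/2}\,\chi\Big(\frac{2b}{t|\gamma|}\Big),\qquad\text{where }\ \chi(x)=\sqrt{1+x}-\sqrt{|1-x|}\le2\min(x,x^{-1/2}).$$
The measure $dt/t$ is invariant under dilation and inversion, so
$$\int_0^\infty\sum_j\Big(\frac{D_j(t)}t\Big)^p\,\frac{dt}t\le\Big(\int_0^\infty\chi(x)^p\,\frac{dx}x\Big)\sum_j|\beta_j(v)|^{p/2}<\infty .$$
This is the required contradiction.

**(3) ⇒ (2).** Suppose (2) fails. By homogeneity there are $f_n,h_n$ with $\max(\|f_n\|,\|h_n\|)=1$ and $d_n=d(f_n,h_n)>0$ such that
$$d_n^{-1}\big\||\beta(f_n)|-|\beta(h_n)|\big\|_{p/2}\to0.\tag{6.1}$$
Multiply $h_n$ by a unimodular scalar so that $\langle f_n,h_n\rangle\ge0$. Then $d_n=\|f_n-h_n\|$. Pass to a subsequence along which $f_n$, $h_n$ and $(f_n-h_n)/d_n$ converge.

By (6.1) and uniqueness, the first two limits agree up to phase. Their inner product is nonnegative, so they are the same unit vector $u$. The third limit is a unit vector $v$. Since $\langle f_n+h_n,f_n-h_n\rangle$ is real, so is $\langle u,v\rangle$.

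For each $j$,
$$|\beta_j(f_n)|^2-|\beta_j(h_n)|^2=\operatorname{Re}\Big(\overline{\big(\beta_j(f_n)+\beta_j(h_n)\big)}\;T_j(f_n+h_n,\ f_n-h_n)\Big).$$
Divide by $d_n$ and let $n\to\infty$. By (6.1) the left side tends to $0$. The right side tends to $4\operatorname{Re}(\overline{\beta_j(u)}\,T_j(u,v))$. Thus $u,v$ satisfy (1.3), contradicting (3). $\square$
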